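\documentclass[11pt,oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\def\L{\mathcal{L}}
\DeclareMathOperator{\pre}{pre}

\title[Differences of polynomial complexity functions]{Polynomial complexity, discrete derivatives, and differences of complexity functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the differences of complexity functions of growth $O(n^a)$. For $a\geq 2$, an integer sequence $g$ is eventually equal to such a difference if and only if $\sum_{m\leq n}|g'(m)|=O(n^a)$ and $\sum_{m\leq n}|g''(m)|=O(n^{a-1}\log n)$. For $1<a<2$, the same conditions characterize the differences up to an error of order $n^{2-a}/\log n$, and this order is optimal.

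We also determine, for every $a>1$, exactly which functions are eventually dominated by the discrete derivative of a complexity function of growth $O(n^a)$. The recent negative answer to a question of Cassaigne is a special case.
\end{abstract}

\maketitle

\section{Introduction}

Let $w$ be an infinite word over a finite alphabet, and let $p_w(n)$ be the number of its factors of length $n$. We write $f'(n)=f(n)-f(n-1)$ for the discrete derivative of a sequence $f$, and $f''=(f')'$. Logarithms are in base $2$.

Greenfeld, Moreira and Zelmanov \cite{GMZ} described the complexity functions $p_w$ up to bi-Lipschitz equivalence. That equivalence does not see the derivative, which obeys laws of its own. Cassaigne \cite{Cas} proved that $p_w(n)=O(n)$ forces $p_w'$ to be bounded, and asked whether $p_w(n)=O(n^a)$ forces $p_w'(n)=O(n^{a-1})$. Following related examples in \cite{GMZ2}, Greenfeld, Leemann, Moreira and Zelmanov \cite{GLMZ} showed that the answer is negative for every $a>1$. Their words, built from De Bruijn sequences, satisfy $p_w'(n)\geq cn^{a-1}\log n$ infinitely often.

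This exhibits one irregularity of polynomial complexity functions, and we would like to know all of them. A natural way to isolate an irregularity is to compare two words.

\begin{ques}\label{ques}
Which integer sequences have the form $p_u-p_v$, where $u$ and $v$ are infinite words of complexity $O(n^a)$?
\end{ques}

Call $g\colon\mathbb{N}\to\mathbb{Z}$ \emph{$a$-admissible} if
$$\sum_{m\leq n}|g'(m)|=O(n^a)\qquad\text{and}\qquad \sum_{m\leq n}|g''(m)|=O(n^{a-1}\log n).$$
Our main result answers Question \ref{ques} exactly for $a\geq 2$, and with an optimal error term for $1<a<2$.

\begin{thm}\label{thm:main}
Let $a>1$.
\begin{enumerate}
\item If $u,v$ have complexity $O(n^a)$, then $p_u-p_v$ is $a$-admissible.
\item If $a\geq 2$ and $g$ is $a$-admissible, then there are recurrent words $u,v\in\{0,1,2\}^{\mathbb{N}}$ of complexity $O(n^a)$ such that
$$p_u(n)-p_v(n)=g(n)\quad\text{for all }n\gg1.$$
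\item If $a<2$, $g$ is $a$-admissible and $\varepsilon>0$, then there are recurrent words $u,v\in\{0,1,2\}^{\mathbb{N}}$ of complexity $O(n^a)$ such that
$$|p_u(n)-p_v(n)-g(n)|\leq \varepsilon\,\frac{n^{2-a}}{\log n}\quad\text{for all }n\gg1.$$
\item If $a<2$, there is an $a$-admissible $g$ such that no words $u,v$ of complexity $O(n^a)$, over any finite alphabets, satisfy $p_u(n)-p_v(n)-g(n)=o(n^{2-a}/\log n)$.
\end{enumerate}
\end{thm}

Thus, modulo finitely supported sequences, the additive group generated by the complexity functions of growth $O(n^a)$ equals the group of $a$-admissible sequences if and only if $a\geq2$.

Our second result concerns a single word, and lists all the ways in which Cassaigne's bound can be exceeded. For $f\colon\mathbb{N}\to[0,\infty)$ and $m\geq2$, put
$$f^*(m)=\max\{f(t)\ :\ m\leq t\leq m+m/\log m\}.$$

\begin{thm}\label{thm:hull}
Let $a>1$ and $f\colon\mathbb{N}\to[0,\infty)$. There is an infinite word $w$ with
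$$p_w(n)=O(n^a)\qquad\text{and}\qquad p_w'(n)\geq f(n)\ \text{ for all }n\gg1$$
if and only if $\sum_{2\leq m\leq n}f^*(m)=O(n^a)$. In that case $w$ can be chosen recurrent and over $\{0,1,2\}$.
\end{thm}

For example, for each power of two $n$ choose a number $1\leq\lambda_n\leq\log n$ and any $\lfloor(\log n)/\lambda_n\rfloor$ intervals of length $n/\log n$ in $[n,2n]$. Then a single word of complexity $O(n^a)$ has derivative at least $\lambda_n n^{a-1}$ throughout these intervals, for all large $n$. The choice $\lambda_n=\log n$ recovers \cite[Theorem~1.2]{GLMZ}.

In both theorems, necessity comes from a local inequality. Roughly, the total variation of $p'$ on an interval is controlled by its values at the two endpoints, up to the logarithm of the length of the interval.

\begin{thm}\label{thm:local}
Let $p$ be the complexity function of a bi-infinite word. For all integers $1\leq k\leq m<n$,
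$$\sum_{i=m+2}^{n+1}|p''(i)|\leq 3\Lambda\left(p'(m+1)+p'(n+1)+\frac{p(n)-p(m)}{k}\right),$$
where $\Lambda=\log\big(3\,p(1)\,p(n-m+k)\big)$.
\end{thm}

The closest earlier upper bounds come from text compression. Kempa and Kociumaka \cite[Section~3]{KK}, continuing \cite{KMP,KKP}, showed that a finite text with at most $\delta m$ factors of each length $m$ has $O(\delta\log\delta)$ irreducible LCP values in each dyadic range. Theorem \ref{thm:main}(1) is essentially an infinite-word form of their estimate, and our proof of Theorem \ref{thm:local} localizes their `light edge' argument. Our main contribution is the converse direction. Its basic source of a logarithmic gain is, as in \cite{GLMZ}, a logarithmic number of widely spaced free bits. The rest of the construction serves to place the resulting jumps at arbitrary positions without losing that gain.

We do not characterize individual complexity functions. Remark \ref{rem:two} shows that the second word in Theorem \ref{thm:main} cannot be replaced by a smooth main term.

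\section{Preliminaries on combinatorics on words}

We denote by $\L_n(w)$ the set of length-$n$ factors of $w$. A word is \emph{recurrent} if each of its factors occurs in it infinitely often. For a finite word $x$, let $\overleftarrow{x}$ be its reversal and $\pre_i(x)$ its prefix of length $\min(i,|x|)$.

The following count uses a standard first-occurrence argument; compare \cite[Section~3.3]{KK}. For related counting problems, see \cite{MM,SM}.

\begin{lem}\label{lem:count}
Fix $a>1$ and an integer $C\geq2$. Let $\mathcal{W}_C$ be the set of $w\in\{1,\dots,C\}^{\mathbb{N}}$ with $p_w(m)\leq Cm^a$ for all $m\geq1$. If $n$ is a power of two, there are at most $2^{O(n^{a-1}\log n)}$ different sets $\L_n(w)$ with $w\in\mathcal{W}_C$.
\end{lem}

\begin{proof}
Cut $w$ into pieces $w^{(0)},w^{(1)},\dots$ of length $2n$. Call $j\geq1$ \emph{new} if the first occurrence of some length-$2n$ factor starts in $w^{(j)}$. Each of the $2n$ windows of length $6n$ starting in $w^{(j-1)}$ contains that occurrence, so it is itself a first occurrence. Hence at most $p_w(6n)/(2n)$ indices are new.

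The set $\L_{2n}(w)$ consists of the length-$2n$ factors of the words $w^{(j)}w^{(j+1)}$ with $j=0$ or $j$ new. It is therefore determined by $O(n^{a-1})$ quadruples of elements of $\L_n(w)$. Given $\L_n(w)$, this leaves $2^{O(n^{a-1}\log n)}$ possibilities. Multiplying these bounds over the powers of two proves the claim.
\end{proof}

\noindent\emph{Conventions.} Sequences vanish at negative integers. We write $\|f\|=\sum_m|f(m)|$ and
$$\widehat f=\sum_m f''(m)z^m=(1-z)^2\sum_m f(m)z^m.$$
For $F\in\mathbb{Z}[z]$, we let $\|F\|$ be the sum of the absolute values of its coefficients. The \emph{exponents} of $F$ are the degrees of its non-zero terms.

\section{The variation of the discrete derivative}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Put $s(i)=p'(i+1)$ and $V=\sum_{i=m}^{n-1}\max\{s(i+1)-s(i),0\}$. The left-hand side equals $2V+s(m)-s(n)$, so it suffices to prove
\begin{equation}\label{eq:V}
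V\leq\Lambda\left(s(m)+s(n)+\frac{p(n)-p(m)}{k}\right).
\end{equation}

For a word $x$ with $|x|\leq i$, let $N_i(x)$ be the number of length-$i$ factors ending in $x$. Put $\lambda_i(x)=N_{i+1}(x)-N_i(x)$. This is the sum of $d(y)-1\geq0$ over those factors $y$, where $d(y)$ is the number of one-letter left prolongations of $y$. Since $d(yb)\leq d(y)$ for every letter $b$, we have
\begin{equation}\label{eq:lambda}
0\leq\lambda_{i+1}(xb)\leq\lambda_i(x),\qquad \sum_{|x|=j}\lambda_i(x)=s(i)\quad(j\leq i).
\end{equation}
Define the non-negative integers
$$e(x)=N_n(x)-N_m(x),\qquad e^+(x)=N_{n+1}(x)-N_{m+1}(x),\qquad E(x)=\sum_b e^+(xb).$$

Fix $j$ with $m-k\leq j<m$. For each $x$ of length $j$, let $b_x$ be a letter maximizing $e^+(xb)$. By \eqref{eq:lambda},
$$s(i+1)-s(i)\leq\sum_{|x|=j}\ \sum_{b\neq b_x}\lambda_{i+1}(xb),$$
and the right-hand side is non-negative. Summing over $i$ gives $V\leq\sum_{|x|=j}\sum_{b\neq b_x}e^+(xb)$. Let $\phi(t)=t\log t$, with $\phi(0)=0$. As $e^+(xb)\leq E(x)/2$ for $b\neq b_x$, we obtain
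\begin{equation}\label{eq:entropy}
V\leq\sum_{|x|=j}\Big(\phi(E(x))-\sum_b\phi(e^+(xb))\Big).
\end{equation}

We now compare $E$ and $e^+$ with $e$. Every factor is right prolongable, so $\sum_bN_{i+1}(xb)\geq N_i(x)$. Therefore $E(x)\leq e(x)+\sigma(x)$, where $\sigma(x)=\sum_bN_{n+1}(xb)-N_n(x)\geq0$ and $\sum_{|x|=j}\sigma(x)=s(n)$. Moreover,
$$e^+(xb)=e(xb)+\lambda_n(xb)-\lambda_m(xb)\geq e(xb)-\lambda_m(xb).$$
The numbers $e(x)$, $E(x)$, $e(xb)$ and $e^+(xb)$ are at most $p(1)p(n-m+k)$. On the integers in this range, $\phi$ is non-decreasing and $\Lambda$-Lipschitz. With $\Phi_j=\sum_{|x|=j}\phi(e(x))$, inequality \eqref{eq:entropy} thus gives
$$V\leq\Phi_j-\Phi_{j+1}+\Lambda\big(s(m)+s(n)\big).$$
Average over the $k$ values of $j$. Since $\Phi_m\geq0$ and $\Phi_{m-k}\leq\Lambda(p(n)-p(m))$, we get \eqref{eq:V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
It is enough to show that $p_w$ is $a$-admissible whenever $p_w(n)=O(n^a)$. The first condition holds because $p_w$ is non-decreasing. For the second, take a new letter $\#$ and consider the bi-infinite word $\cdots\#\#w$, whose complexity is $p(n)=p_w(n)+n$.

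Given a large $N$, averaging provides $m\in[N/4,N/2]$ and $n\in[2N,3N]$ with $p'(m+1)+p'(n+1)=O(N^{a-1})$. Theorem \ref{thm:local} with $k=m$ yields
$$\sum_{N<i\leq2N}|p_w''(i)|=O(N^{a-1}\log N).$$
Now sum over the powers of two.
\end{proof}

\begin{rem}\label{rem:two}
Let $g'$ alternate between $0$ and $\lfloor n^{a-1}\rfloor$ on $[n,n+\log n]$ for every large power of two $n$, and vanish elsewhere. Then $g$ is $a$-admissible. However, for no $C>0$ is $\lfloor Cn^a\rfloor+g(n)$ eventually a complexity function. Indeed, the variation of its derivative on $[n,n+\log n]$ has order $n^{a-1}\log n$, while Theorem \ref{thm:local} with $k=\log n$ would bound it by $O(n^{a-1}\log\log n)$.
\end{rem}

\section{Words with large discrete derivatives}

Fix $a>1$. From now on $n$ denotes a \emph{scale}, that is, a sufficiently large power of two. We put
$$K=n^{a-1},\qquad D=\text{the largest power of two not exceeding }n/\log n.$$
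Implied constants never depend on $n$.

\subsection{Gadgets}
For $S\subseteq\{0,1\}^\omega\times\{0,1\}^\omega$ and $i,j\geq0$, let
$$M_S(i,j)=\big|\{(\pre_i(x),\pre_j(y))\ :\ (x,y)\in S\}\big|.$$
A \emph{gadget} of \emph{width} $\omega$ is a pair $(S,S')$ of non-empty such sets with the same first projection $X$ and the same second projection $Y$. Its \emph{size} is $\max\{|S|,|S'|\}$, and its \emph{side words} are the elements of $X\cup Y$. Its \emph{signature} is the polynomial
$$B=(1-z)^2\sum_{i,j\geq0}\big(M_S(i,j)-M_{S'}(i,j)\big)z^{i+j}.$$
Interchanging $S$ and $S'$ changes the sign of $B$.

A \emph{gadget sum} at scale $n$ is a finite sum $\sum_\nu z^{t_\nu}B_\nu$, with repetitions allowed, where $n/2\leq t_\nu\leq3n$ and $B_\nu$ is the signature of a gadget $(S_\nu,S_\nu')$ of width at most $n$. We also require that any two $1$'s in a side word be at distance at least $D$.

A family of polynomials $(F_n)$, indexed by the scales, is \emph{realizable} if, for some $\eta>0$, each $F_n$ is a gadget sum at scale $n$ of total size $O(K)$ with $O(Kn^{-\eta})$ \emph{distinct} side words. Sums and differences of realizable families are realizable.

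\begin{lem}\label{lem:small}
If the exponents of $F_n$ lie in $[2n/3,3n]$ and $\|F_n\|=O(K)$, then $(F_n)$ is realizable.
\end{lem}

\begin{proof}
The width-one gadget with $S'=\{(0,0),(1,1)\}$ and $S=S'\cup\{(0,1)\}$ has signature $z^2$. Use one copy, with the appropriate shift and sign, for each unit of $\|F_n\|$.
\end{proof}

\begin{prop}\label{prop:words}
Let $(F_n)$ be realizable, let $n_0$ be a sufficiently large scale, and define $G$ by $\widehat G=\sum_{n\geq n_0}F_n$. For every $c\in\mathbb{Z}$ there are recurrent words $u,v\in\{0,1,2\}^{\mathbb{N}}$ of complexity $O(m^a)$ with $p_u(m)-p_v(m)=G(m)+c$ for all $m\gg1$.
\end{prop}

\begin{proof}
Add $c(z^n-z^{n+1})$ to a single $F_n$ with $n\geq n_0$ and $K\geq|c|$, using the gadget of Lemma \ref{lem:small}. This reduces the claim to $c=0$. We may assume that each scale $n\geq n_0$ uses at least one and at most $K^2$ gadgets, and that $\eta\leq(a-1)/2$.

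\smallskip
\emph{Blocks.} Put $q=\lceil2\log K\rceil$ and $D_1=\lfloor n/(4q+4)\rfloor$. Give the gadgets of scale $n$ distinct \emph{tags} $\tau_\nu$. A tag is a binary word of length $n/4$ whose $1$'s lie among the positions $D_1,2D_1,\dots,qD_1$. The \emph{center} of gadget $\nu$ is
$$C_\nu=0^{n/16}\,11\,\tau_\nu\,11\,0^r,$$
where $r\geq n/16$ is chosen so that $|C_\nu|=t_\nu$. To each $(x,y)\in S_\nu$ we associate the \emph{block}
$$\beta=2\,0^n\,\overleftarrow{x}\,C_\nu\,y\,0^n\,2.$$
Let $\L$ be the set of all factors of the words $0^\infty\beta0^\infty$, over all scales $n\geq n_0$ and all blocks. Define $\L'$ in the same way from the sets $S'_\nu$. A subscript $m$ denotes the words of length $m$.

A block contains exactly two occurrences of $11$, and the word between them identifies its gadget. Hence a word of $\L$ contains at most one occurrence of a center. There are exactly $M_{S_\nu}(i,j)$ words of $\L$ consisting of $i$ letters, then $C_\nu$, then $j$ letters.

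A word of $\L$ containing no center is a factor of some $0^\infty20^n\overleftarrow{x}C_\nu$ or some $C_\nu y0^n20^\infty$. Since $S_\nu$ and $S_\nu'$ have the same projections, these words are the same for $\L$ and $\L'$. It follows that
\begin{equation}\label{eq:diff}
|\L_m|-|\L'_m|=G(m)\quad\text{for all }m.
\end{equation}

\smallskip
\emph{Complexity.} The scales $n\leq100m$ have $O(m^{a-1})$ blocks altogether, each of length $O(m)$. They contribute $O(m^a)$ words to $\L_m$.

If $n>100m$, a window of length $m$ meets at most one of the following: a letter $2$, the word $\overleftarrow{x}$, the word $11\tau_\nu11$, the word $y$. If moreover $m\leq\min\{D,D_1\}$, then the window consists of zeros apart from at most one letter or one factor $11$. There are $O(m)$ such words in all.

The remaining scales satisfy $n=O(m\log m)$. At such a scale, the windows meeting side words give $O(nKn^{-\eta})$ words. A window meeting $11\tau_\nu11$ sees at most $n/(100D_1)+1\leq\frac12\log K$ free positions of the tag, so these windows give $O(nK^{1/2})$ words. The total over the remaining scales is $O((m\log m)^{a-\eta})$. Thus $|\L_m|=O(m^a)$, and likewise $|\L_m'|=O(m^a)$.

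\smallskip
\emph{Gluing.} Choose sequences $(\beta_k)_{k\geq1}$ and $(\beta'_k)_{k\geq1}$ in which every block of $\L$, respectively of $\L'$, appears infinitely often, and such that $\beta_k$ and $\beta_k'$ come from the same gadget. In particular $|\beta_k|=|\beta'_k|$. Put
$$U_1=\beta_1,\qquad U_k=U_{k-1}\,0^{2^k}\beta_k\,0^{2^k+1}\,U_{k-1},\qquad u=\lim U_k,$$
and define $v$ in the same way from $(\beta_k')$. Both words are recurrent.

Call a factor of the form $20^r2$ a \emph{gap}. The factors of $u$ that contain no gap are exactly the words of $\L$. Consider a factor that contains a gap, and let its longest gap have $r\in\{2^k,2^k+1\}$ zeros. This gap occurs once in $U_k$, and any occurrence of it in $u$ lies in a copy of $U_k$ bounded by longer gaps or by the beginning of $u$. So the factor is a factor of $0^\infty U_k0^\infty$. It is determined by its length $m$, by $r$, and by the position of this gap in it.

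Which pairs ($r$, position) occur depends only on where the letters $2$ are, and this is the same in $u$ and $v$. Hence $u$ and $v$ have equally many length-$m$ factors containing a gap, and this number is $O(m\log m)$. Together with \eqref{eq:diff}, this proves the proposition.
\end{proof}

\subsection{Polynomials with few terms}

\begin{lem}\label{lem:coarse}
Suppose that $F_n=(1-z)f_n$, with $f_n\in\mathbb{Z}[z]$, has its exponents in $[3n/4,5n/2]$, and that
$$\|F_n\|=O(K\log n),\qquad\|f_n\|=O(Kn).$$
If $F_n$ has $O(Kn^{-\eta})$ terms for some $\eta>0$, then $(F_n)$ is realizable.
\end{lem}

\begin{proof}
We may assume that $\eta\leq\min\{a-1,1/100\}$. Put $L=\lfloor\frac\eta2\log n\rfloor$ and $H=L2^L$.

For $D\leq d<2D$, consider pairs $(x,y)$ of words of length $Ld$ that carry bits $x_1,\dots,x_L$ and $y_1,\dots,y_L$ at the positions $d,2d,\dots,Ld$, and zeros elsewhere. Let $S$ consist of the pairs for which $x_L\cdots x_1y_1\cdots y_L$ has period $L+1$, and $S'$ of those for which it has period $L$. This is a gadget of size $2^{L+1}$ with $2^L$ side words.

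Put $r=\lfloor i/d\rfloor$ and $r'=\lfloor j/d\rfloor$. Then $M_S(i,j)-M_{S'}(i,j)$ equals $2^L$ if $r,r'\geq1$ and $r+r'\geq L+1$, and is zero otherwise. With $Z=z^d$, the signature is therefore
$$2^L(1-Z)^2\sum_{t\geq L+1}(t-1)Z^t=Z^{L+1}\big(H(1-Z)+2^LZ\big).$$
So for each integer $x\in[3n/4,5n/2+2D]$, one shifted gadget gives
\begin{equation}\label{eq:dipole}
H(z^x-z^{x+d})+2^Lz^{x+d}.
\end{equation}

Write $f_n=Hf^{(1)}+f^{(0)}$, where $f^{(1)}$ is obtained by rounding the coefficients of $f_n/H$ towards zero. The coefficients of $f^{(0)}$ are smaller than $H$ in absolute value, and they change only at exponents of $F_n$. Hence $\|(1-z)f^{(0)}\|=O(HKn^{-\eta})=O(K)$.

Decompose the coefficient sequence of $f^{(1)}$ into the maximal intervals on which it is $\geq i$, or $\leq-i$, for $i=1,2,\dots$. This writes $(1-z)f^{(1)}$ as a signed sum of $O(K\log n/H)$ binomials $z^x-z^y$. Here $x<y$ are exponents of $F_n$, and the sum of the lengths $y-x$ is $O(Kn/H)$. Let $x^*$ be the multiple of $D$ in $[x+D,x+2D)$, and define $y^*$ similarly. Then
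$$z^x-z^y=(z^x-z^{x^*})+(z^{x^*}-z^{y^*})-(z^y-z^{y^*}),$$
and the middle term is a sum of at most $1+(y-x)/D$ binomials $z^t-z^{t+D}$.

Thus $(1-z)f^{(1)}$ is a signed sum of $O(K\log n/H)=O(K/2^L)$ binomials $z^t-z^{t+d}$ with $D\leq d<2D$, and only $O(Kn^{-\eta})$ values of $d$ occur. Use \eqref{eq:dipole} for each of them. The resulting gadget sum has total size $O(K)$ and $O(Kn^{-\eta/2})$ distinct side words. It differs from $F_n$ by a polynomial of norm $O(K)$, to which Lemma \ref{lem:small} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
Suppose that $w$ exists. For large $m$,
$$f^*(m)\leq p_w'(m)+\sum_{m<t\leq m+m/\log m}|p_w''(t)|.$$
When we sum over $m\leq N$, each $t\leq2N$ is counted $O(N/\log N)$ times. By Theorem \ref{thm:main}(1), the sum is $O(N^a)$.

Conversely, assume the condition on $f^*$. Cut $[n,2n)$ into intervals $J$ of length $D/4$. Let $\varphi_n$ equal $\lceil\max_Jf\rceil$ on each $J$, and vanish outside $[n,2n)$. We have $\max_Jf\leq f^*(m)$ for each of the $D/4$ integers $m$ immediately preceding $J$. Hence
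$$\|\varphi_n\|=O(Kn),\qquad\|\varphi_n'\|\leq\frac{8}{D}\|\varphi_n\|=O(K\log n),$$
and $\varphi_n'$ has $O(\log n)$ non-zero values. By Lemma \ref{lem:coarse}, the polynomials $F_n=\sum_m\varphi_n'(m)z^m$ form a realizable family. Proposition \ref{prop:words} gives $u,v$ with $p_u'-p_v'=\sum_n\varphi_n\geq f$ at all large integers. Since $p_v'\geq0$, we may take $w=u$.
\end{proof}

\section{Differences of prescribed shape}

The second derivative of an admissible sequence may have many small values at unrelated positions, and Lemma \ref{lem:coarse} does not cover this. We need gadgets with many independently adjustable parts.

\subsection{Chaining gadgets}
Call a gadget \emph{bijective} if $S$ and $S'$ are graphs of bijections $\pi,\pi'\colon X\to Y$. A \emph{$(Q,R,\omega)$-tree} is a non-empty set $X\subseteq\{0,1\}^{R\omega}$ in which every prefix $\xi$ of length $r\omega$, with $0\leq r<R$, has exactly $Q$ continuations of length $\omega$. We denote the set of these continuations by $X_\xi$.

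A \emph{junction} of two $(Q,R,\omega)$-trees $X,Y$ is a pair $(\xi,\zeta)$ of such prefixes, of $X$ and $Y$ respectively, with $|\xi|+|\zeta|=(R-1)\omega$. There are $RQ^{R-1}$ junctions. The next construction follows the pattern of a non-singular feedback shift register \cite{Gol}.

\begin{lem}\label{lem:chain}
Suppose that for each junction we are given a bijective gadget $\pi_{\xi\zeta},\pi'_{\xi\zeta}\colon X_\xi\to Y_\zeta$ with signature $B_{\xi\zeta}$. Then there is a bijective gadget between $X$ and $Y$ with signature $z^{(R-1)\omega}\sum_{(\xi,\zeta)}B_{\xi\zeta}$.
\end{lem}

\begin{proof}
Let $P_r=\pre_{r\omega}(X)\times\pre_{(R-r)\omega}(Y)$. The rule $(\xi b,\zeta)\mapsto(\xi,\zeta\,\pi_{\xi\zeta}(b))$, where $b\in X_\xi$, is a bijection $P_{r+1}\to P_r$. Composing these gives a bijection from $P_R=X$ to $P_0=Y$. Let $S$ be its graph. Taking prefixes maps $S$ bijectively onto each $P_r$. Define $S'$ in the same way from the maps $\pi'_{\xi\zeta}$.

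Write $i=r\omega+i'$ and $j=r'\omega+j'$ with $0\leq i',j'<\omega$. If $r+r'\geq R$, then $M_S(i,j)=Q^R$. If $r+r'\leq R-2$, then $M_S(i,j)=|\pre_i(X)|\cdot|\pre_j(Y)|$. In both cases $M_{S'}(i,j)$ has the same value.

If $r+r'=R-1$, the pairs of prefixes of lengths $(r+1)\omega$ and $(r'+1)\omega$ that occur in $S$ are exactly the pairs $(\xi b,\zeta\,\pi_{\xi\zeta}(b))$. Hence
$$M_S(i,j)=\sum_{|\xi|=r\omega,\ |\zeta|=r'\omega}M_{\pi_{\xi\zeta}}(i',j'),$$
and similarly for $S'$. Finally, $M_{\pi_{\xi\zeta}}$ and $M_{\pi'_{\xi\zeta}}$ both equal $Q$ when either argument is at least $\omega$. The formula follows.
\end{proof}

For $0\leq\alpha<D$, let $E_\alpha$ be the set of the four binary words of length $3D$ whose $1$'s lie among the positions $D$ and $2D+\alpha$. Let $E_\alpha^\ell$ be the set of concatenations of $\ell$ such words.

\begin{lem}\label{lem:switch}
For $0\leq\alpha,\beta<D$ and $\ell\geq1$, there is a bijective gadget between $E_\alpha^\ell$ and $E_\beta^\ell$ with signature
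$$2\ell4^{\ell-1}\,z^{3D(\ell-1)}\,(z^{2D+\alpha}-z^D)(z^{2D+\beta}-z^D).$$
\end{lem}

\begin{proof}
For $\ell=1$, let $\pi$ interchange the two bits and let $\pi'$ keep their order. Then $M_\pi(i,j)-M_{\pi'}(i,j)$ equals $4-2$ if $D\leq i<2D+\alpha$ and $D\leq j<2D+\beta$, and is zero otherwise. For general $\ell$, place this gadget at all $\ell4^{\ell-1}$ junctions and apply Lemma \ref{lem:chain}.
\end{proof}

\subsection{Random offsets}
Put $\theta=\min\{a-1,1\}/100$ and $\eta=\theta/30$. The next lemma hits a fixed proportion of an arbitrary set $A$, while all the unwanted terms fall on a much smaller set.

\begin{lem}\label{lem:random}
Let $D=\sigma W$ with $\sigma,W\in\mathbb{N}$, let $n\leq x_0\leq2n+1$, and let $A\subseteq x_0+\sigma\{0,\dots,W-1\}$. Let $k\geq1$, and assume that
$$|A|\geq Kn^{-\eta},\qquad 2^k\leq n^{2\eta},\qquad W\leq n^{4\eta}|A|.$$
Then there are a subset $A^*\subseteq A$ with $|A^*|\geq|A|/48$, and decompositions $x=\gamma_x+\alpha_x+\beta_x$ with $0\leq\alpha_x,\beta_x<D$ for $x\in A^*$, with the following properties.
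\begin{enumerate}
\item The polynomial
\begin{equation}\label{eq:round}
2^k\sum_{x\in A^*}z^{\gamma_x}(z^{\alpha_x}-z^{-D})(z^{\beta_x}-z^{-D})
\end{equation}
is a gadget sum with at most $2n^\theta$ distinct side words and total size
$$O\left(\frac{2^k|A|}{\log n}\Big(1+\frac1k\log\frac{W}{|A|}\Big)\right).$$
\item The numbers $\gamma_x$, $\gamma_x+\alpha_x$ and $\gamma_x+\beta_x$ take $O(2^k|A|n^{-\theta/6})$ values.
\end{enumerate}
The implied constants depend only on $a$.
\end{lem}

\begin{proof}
\emph{Parameters.} Let $\ell$ be the largest power of two such that $h=2\ell4^{\ell-1}\leq2^k$. Then $h$ divides $2^k$, we have $4^\ell\leq2^{k+1}$, and maximality gives $\ell>k/5$. Let $\mu\geq0$ be the least integer with $N=2^\mu\geq W/(16|A|)$. Then
\begin{equation}\label{eq:N}
2(N-1)|A|/W\leq1/4,\qquad\mu\leq\log(W/|A|).
\end{equation}
Put $Q=N4^\ell\leq n^{7\eta}$, and
$$R_0=\left\lfloor\frac{\theta\log n}{3\log Q}\right\rfloor\geq1,\qquad R=3R_0,\qquad\omega=(\mu+3\ell)D.$$
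Thus $n^{\theta/6}\leq Q^{R_0}\leq n^{\theta/3}$ and $R\omega\leq2RD\log Q\leq2\theta n$. Finally, let $\kappa=R_0Q^{R-1}N^2$ and $T=\lfloor W/(4\kappa)\rfloor$. Since $\kappa\leq n^{2\theta}$ and $W\geq|A|\geq n^{99\theta}$, we have $T\geq W/(8\kappa)$.

\smallskip
\emph{The trees.} A \emph{label} is a pair $(i,b)\in\{0,1\}^\mu\times\{0,1\}^{2\ell}$, and $i$ is its \emph{index}. There are $Q$ labels. For every sequence $\xi$ of fewer than $R$ labels and every index $i$, choose $\alpha(\xi,i)$ uniformly at random in $\sigma\{0,\dots,W-1\}$.

When the label $(i,b)$ follows $\xi$, encode it as $0^{D-1}i_1\cdots0^{D-1}i_\mu$, followed by the word of $E^\ell_{\alpha(\xi,i)}$ with bits $b$. The encodings of all sequences of $R$ labels form a $(Q,R,\omega)$-tree $X$. In its words, any two $1$'s are at distance at least $D$. We identify sequences of labels with their encodings.

Define $Y$ in the same way from offsets $\beta(\zeta,j)$. Choose also $\gamma_1,\dots,\gamma_T$ uniformly in $x_0+\sigma\{-2W,\dots,W-1\}$. All these choices are independent.

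\smallskip
\emph{Selecting cells.} A junction $(\xi,\zeta)$ is \emph{central} if $\xi$ has at least $R_0$ and fewer than $2R_0$ labels. The same then holds for $\zeta$. A \emph{cell} is a tuple $(\tau,\xi,\zeta,i,j)$, where $1\leq\tau\leq T$, the junction $(\xi,\zeta)$ is central, and $i,j$ are indices. There are $T\kappa$ cells. The \emph{value} of a cell is
$$\gamma_\tau+\alpha(\xi,i)+\beta(\zeta,j).$$
We \emph{select} a cell if its value lies in $A$, no other cell has the same value, and no other cell with the same $(\tau,\xi,\zeta)$ and with the same $i$ or the same $j$ has its value in $A$.

The value of a given cell lies in $A$ with probability $|A|/(3W)$. Condition on its three random variables. Any other cell involves a further independent variable, so it takes any prescribed value with probability at most $1/W$. By \eqref{eq:N}, a cell with value in $A$ thus fails to be selected with conditional probability at most
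$$\frac{T\kappa}{W}+\frac{2(N-1)|A|}{W}\leq\frac12.$$
The expected number of selected cells is therefore at least $T\kappa|A|/(6W)\geq|A|/48$. Fix an outcome with at least this many. Let $A^*$ be the set of their values, which are distinct, each with the decomposition given by its cell.

\smallskip
\emph{The gadgets.} Fix $\tau$ and a junction $(\xi,\zeta)$. The pairs $(i,j)$ of the selected cells $(\tau,\xi,\zeta,i,j)$ form a partial matching, which is empty if the junction is not central. Extend it to a permutation $\varsigma$ of the indices.

Define $\pi_{\xi\zeta}$ and $\pi'_{\xi\zeta}$ so that both send the labels of index $i$ to the labels of index $j=\varsigma(i)$. If $(i,j)$ is selected, they act on the bits $b$ by the two bijections of Lemma \ref{lem:switch} for the offsets $\alpha(\xi,i)$ and $\beta(\zeta,j)$. Otherwise both keep $b$ unchanged.

Suppose that one of the two prefix lengths is less than $\mu D$. Then that prefix depends only on the index, so the two bijections give the same pairs of prefixes. If both lengths are at least $\mu D$, both indices are visible, and the counts add over $i$. Hence $B_{\xi\zeta}$ is $z^{2\mu D}$ times the sum of the signatures of Lemma \ref{lem:switch} over the selected pairs.

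Chain these gadgets by Lemma \ref{lem:chain}, and shift the result by
$$t_\tau=\gamma_\tau-(R-1)\omega-2\mu D-3D(\ell-1)-4D\in[n/2,3n].$$
Each selected cell then contributes exactly $hz^{\gamma_\tau}(z^{\alpha(\xi,i)}-z^{-D})(z^{\beta(\zeta,j)}-z^{-D})$. Taking $2^k/h$ copies of each of the $T$ gadgets gives \eqref{eq:round}.

\smallskip
\emph{Estimates.} The side words are the at most $2Q^R\leq2n^\theta$ elements of $X\cup Y$. By the choice of $T$ and $N$,
\begin{equation}\label{eq:size}
TQ^R\leq\frac{W4^\ell}{4R_0N}\leq\frac{4^{\ell+1}|A|}{R_0}.
\end{equation}
So the total size is at most $8\cdot2^k|A|/(\ell R_0)$. Now (1) follows from $1/R_0\leq6\log Q/(\theta\log n)$ and
$$\frac{\log Q}{\ell}=2+\frac\mu\ell\leq2+\frac5k\log\frac W{|A|}.$$
At most $Q^{2R_0}$ pairs $(\xi,i)$, and at most $Q^{2R_0}$ pairs $(\zeta,j)$, occur in cells. The numbers in (2) therefore take at most $3TQ^{2R_0}$ values. By \eqref{eq:size}, this is $O(2^k|A|Q^{-R_0})$, which proves (2).
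\end{proof}

\subsection{Admissible sequences}
Let $g$ be $a$-admissible. For a scale $n$, let $g_n$ be the sequence whose derivative equals $g'$ on $(n,2n]$ and vanishes elsewhere. The second admissibility condition also gives $|g'(m)|=O(K\log n)$ for $m\leq2n$. Hence
$$\|g_n'\|=O(Kn),\qquad\|g_n''\|=O(K\log n).$$
We first round $g_n$, using the adaptive bisection of Birman and Solomjak \cite{BS}.

\begin{lem}\label{lem:rounding}
Let $\rho=\rho_n\leq D$ be a power of two with $n/\rho=O(K\log n)$. There is an integer sequence $\tilde g_n$, zero on $[0,n]$ and constant on $[2n,\infty)$, such that:
\begin{enumerate}
\item $|g_n-\tilde g_n|\leq3\rho$, and $\tilde g_n=2\lfloor g_n/2\rfloor$ if $\rho=1$;
\item $\|\tilde g_n'\|=O(Kn)$ and $\|\tilde g_n''\|=O(K\log n)$;
\item if $2^k$ occurs in the binary expansion of $|\tilde g_n''(x+1)|$, then $k\geq1$ and $x$ is a multiple of $\sigma_k=\max\{1,2\rho/2^k\}$.
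\end{enumerate}
\end{lem}

\begin{proof}
For $J=[x,y]$, put $|J|=y-x$ and $b(J)=\sum_{x+2\leq t\leq y}|g_n''(t)|$. Cut $[n,2n]$ into intervals of length $\rho$, and keep bisecting any interval with $|J|\,b(J)>\rho$. An interval of length one is never bisected. At the endpoints of the final intervals put $\tilde g_n=2\rho\lfloor g_n/(2\rho)\rfloor$, and interpolate linearly. Interpolation causes an error of at most $\rho$, and rounding an error of less than $2\rho$. This proves (1).

The slope of $\tilde g_n$ on a final interval $J$ is a multiple of the even integer $2\rho/|J|$. If $\tilde g_n''(x+1)\neq0$, then $x$ is an endpoint. Let $J$ be the longest final interval with endpoint $x$. Then $|J|$ divides $x$, and $2\rho/|J|$ divides $\tilde g_n''(x+1)$. This gives (3).

Every bisected interval contains a minimal bisected interval $P$. The sum of $\rho/|P'|$ over the bisected intervals $P'\supseteq P$ is at most $2\rho/|P|<2b(P)$. The minimal bisected intervals do not overlap, so
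$$\sum_{J\text{ final}}\frac\rho{|J|}\leq\frac n\rho+4\sum_{P'\text{ bisected}}\frac\rho{|P'|}\leq\frac n\rho+8\|g_n''\|=O(K\log n).$$
In particular, there are $O(K\log n)$ final intervals. Replacing $g_n'$ by its mean on each of them increases neither its norm nor its total variation. Rounding then changes the slope on $J$ by less than $2\rho/|J|$. Since $\rho K\log n\leq Kn$, we obtain (2).
\end{proof}

\begin{prop}\label{prop:realize}
The family $F_n=\widehat{\tilde g_n}$ is realizable.
\end{prop}

\begin{proof}
The exponents of $F_n$ lie in $[n+1,2n+1]$. Expand the absolute value of each coefficient in binary. Group the resulting terms $\pm2^kz^x$ according to the sign, to $k$, and to the interval $[x_0,x_0+D)$ containing $x$, where $x_0\equiv1\pmod D$. This writes $F_n$ as a sum of \emph{classes} $\pm2^k\sum_{x\in A}z^x$.

There are $O(\log n)$ classes for each $k$, and $O(\log^2n)$ in all. The numbers $2^k|A|$ add up to $\|F_n\|=O(K\log n)$. By Lemma \ref{lem:rounding}(3), we have $k\geq1$ and
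$$A\subseteq x_0+\sigma_k\{0,\dots,W-1\},\qquad W=D/\sigma_k\leq2^kD/\rho=O(2^kK).$$

Consider one class. As long as $|A|\geq Kn^{-\eta}$, the other hypotheses of Lemma \ref{lem:random} follow from these bounds. Apply the lemma, subtract \eqref{eq:round} from $F_n$ with the sign of the class, and replace $A$ by $A\setminus A^*$. Each round multiplies $|A|$ by at most $47/48$, so there are $O(\log n)$ rounds.

Since $\log y\leq2\sqrt y$, we have $\log(W/|A|)\leq5k+2\sqrt{W/(32^k|A|)}$. The size used in one round is therefore
$$O\left(\frac{2^k|A|+2^{-k}\sqrt{K|A|}}{\log n}\right).$$
This bound decreases geometrically, so it also bounds the size used by the whole class, with $A$ the initial set. As $2^{-k}\sqrt{K|A|}\leq|A|+4^{-k}K$, the sum over all classes is $O(K)$. There are $O(n^\theta\log^3n)$ distinct side words. So the subtracted polynomials form a realizable family.

Let $F_n^*$ be the remainder. The leading terms $2^kz^x$ of \eqref{eq:round} cancel the corresponding terms of the class. What is left comes from the final sets $A$ and from the other three terms of each product in \eqref{eq:round}. By Lemma \ref{lem:random}(2), the number of terms of $F_n^*$ is
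$$O\big(Kn^{-\eta}\log^2n+Kn^{-\theta/6}\log n\big)=O(Kn^{-\eta/2}).$$
Its exponents lie in $[n-4D,2n+1]$, and $\|F_n^*\|\leq5\|F_n\|$. Each product $z^\gamma(z^\alpha-z^{-D})(z^\beta-z^{-D})$ is $1-z$ times a polynomial of norm at most $4D$. Hence $F_n^*$ is $1-z$ times a polynomial of norm at most
$$\|\tilde g_n'\|+4D\|F_n\|=O(Kn).$$
By Lemma \ref{lem:coarse}, the family $(F_n^*)$ is realizable, and so is $(F_n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2) and (3)]
For any scale $n_0$ and all $m\geq n_0$,
$$g(m)=g(n_0)+\sum_{n\geq n_0}g_n(m).$$

If $a\geq2$, then $K\geq n$ and we may take $\rho=1$. The sequence $g_n-\tilde g_n$ takes values in $\{0,1\}$, and its derivative vanishes outside $(n,2n]$. Its second derivative thus has norm $O(n)=O(K)$. By Lemma \ref{lem:small} and Proposition \ref{prop:realize}, the family $(\widehat{g_n})$ is realizable. Proposition \ref{prop:words} with $c=g(n_0)$ proves (2).

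If $a<2$, fix $\delta>0$ and let $\rho_n$ be the largest power of two not exceeding $\delta n^{2-a}/\log n$. Propositions \ref{prop:realize} and \ref{prop:words} give $u,v$ with $p_u-p_v=g(n_0)+\sum_{n\geq n_0}\tilde g_n$ at all large integers. For large $m$, the error is at most
$$\sum_{n_0\leq n<m}3\rho_n\leq C_a\,\delta\,\frac{m^{2-a}}{\log m},$$
where $n$ runs over the scales and $C_a$ depends only on $a$. Taking $\delta=\varepsilon/C_a$ proves (3).
\end{proof}

\section{Subquadratic complexity and optimality of the error}

For $a<2$ there are too few complexity functions to do better.

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
At each large scale $n$, put $\rho=\lfloor n^{2-a}/\log n\rfloor$ and $q=\lfloor n/(2\rho)\rfloor$. Then $\rho\to\infty$ and $\frac13K\log n\leq q\leq K\log n$. For $1\leq i\leq q$, let $c_i=n+(2i-1)\rho$, and choose $H_i$ uniformly in $\{0,\dots,\rho\}$, independently over all $i$ and $n$. Let $g$ be the sum, over all $i$ and $n$, of the tents
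$$m\mapsto\max\{0,H_i-|m-c_i|\}.$$
Then $|g'|\leq1$, and each tent contributes at most $4$ to $\sum|g''|$. So $g$ is always $a$-admissible, and $g(c_i)=H_i$.

Fix an integer $C\geq2$. The set $\L_{2n}(w)$ determines $p_w$ on $[0,2n]$. By Lemma \ref{lem:count}, there is a constant $C'$ such that the differences $p_u-p_v$ with $u,v\in\mathcal{W}_C$ have at most $2^{C'q}$ restrictions to $[0,2n]$. Put $\delta=2^{-C'}/6$.

For large $n$, a given function is within $\delta\rho$ of $g$ at all the points $c_i$ with probability at most $(3\delta)^q$. Hence the probability that this holds for some $p_u-p_v$ with $u,v\in\mathcal{W}_C$ is at most $2^{-q}$, which tends to zero. Almost surely, then, no $u,v\in\mathcal{W}_C$ satisfy $p_u(m)-p_v(m)-g(m)=o(m^{2-a}/\log m)$.

Almost surely this holds for all $C$ simultaneously. After renaming letters, any two words of complexity $O(m^a)$ belong to a common $\mathcal{W}_C$, and the claim follows.
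\end{proof}

\end{document}
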